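\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,text={6.1in,9in},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ree}{Re}

\title[Random matrix products with a simple top exponent]{A short proof of the spectral gap and limit theorems for random matrix products with a simple top Lyapunov exponent}
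\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrientos and Malicet showed that the classical limit theorems for products
of i.i.d.\ invertible matrices with an exponential moment hold as soon as the
top Lyapunov exponent is simple. Their results rest on contraction on average
and a spectral gap for a weighted projective distance with two exponents. We
give a short direct proof, valid for a larger range of exponents. When the
exponents are equal, a cancellation allows Le Page's original argument to
apply. The weight is Lipschitz for the resulting distance, so the contraction
controls its moments, and H\"older's inequality supplies the other exponents.
We then derive the central and local limit theorems, the Berry--Esseen bound,
the renewal theorem, the deviation estimates and the almost sure invariance
principle.
\end{abstract}

\maketitle

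\section{Introduction}\label{s:intro}

Consider i.i.d.\ random elements $A=A_0,A_1,\dots$ of $\GL(m,\R)$, $m\geq2$,
and their products $A^n=A_{n-1}\cdots A_0$, with $A^0=I$. Norms are Euclidean,
and $\ell(g)=\max\{\|g\|,\|g^{-1}\|\}$. The first two Lyapunov exponents
$\lambda_i=\lambda_i(A)$ are given by
\[
 \lambda_1=\lim_{n\to\infty}\frac1n\Ee\log\|A^n\|,\qquad
 \lambda_1+\lambda_2=\lim_{n\to\infty}\frac1n\Ee\log\|\wedge^2A^n\|.
\]
Our standing hypothesis is
\begin{equation}\label{eq:H}
 \Ee\,\ell(A)^{\eta_0}<\infty\quad\text{for some }\eta_0>0,
 \qquad\text{and}\qquad \lambda_1>\lambda_2.
\end{equation}

The limit theorems for $\log\|A^n\|$ and $\log\|A^nx\|$ were obtained by
Le Page~\cite{LP82} for strongly irreducible and proximal laws;
see also~\cite{BL85}. Under~\eqref{eq:H} alone, Aoun and
Guivarc'h~\cite{AG20} found a unique stationary measure off an exceptional
subspace and proved exponential convergence to it. Barrientos and Malicet
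treated the case where that subspace is trivial, as well as dimension two,
in~\cite{BM24}. They recently proved the limit theorems in
general~\cite{BM26}, by way of a theory of mostly contracting random maps on
noncompact spaces. We know of no other proof. Here we prove the four theorems
of the introduction of~\cite{BM26} directly, and use no result of that paper.

The first theorem concerns the operator norm. We write $d_{\rm K}$ for the
Kolmogorov distance, that is, the uniform distance between distribution
functions.

\begin{mainthm}\label{main:norm}
Under~\eqref{eq:H} there are $\sigma\geq0$ and $\varepsilon_0,\gamma,C>0$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Central limit theorem:} $(\log\|A^n\|-n\lambda_1)/\sqrt n$
converges in law to $\cN(0,\sigma^2)$.
\item \emph{Berry--Esseen bound:} if $\sigma>0$, then for $n\geq1$
\[
 d_{\rm K}\Bigl(\frac{\log\|A^n\|-n\lambda_1}{\sigma\sqrt n},\cN(0,1)\Bigr)
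 \leq\frac C{\sqrt n}.
\]
\item \emph{Large deviations:} for $n\geq1$ and $0<\varepsilon<\varepsilon_0$,
\[
 \Pp\bigl(\bigl|\log\|A^n\|-n\lambda_1\bigr|>n\varepsilon\bigr)
 \leq Ce^{-\gamma n\varepsilon^2}.
\]
\end{enumerate}
\end{mainthm}

Call a subspace $W$ invariant if $AW=W$ almost surely. The exceptional subspace
mentioned above is the \emph{equator} $E$, the largest invariant subspace with
$\lambda_1(A|_E)<\lambda_1$; the zero subspace has exponent $-\infty$. Write
$\hat x\in P(\R^m)$ for the line spanned by $x$, and set
\[
 X=P(\R^m)\setminus P(E),\qquad
 \phi_g(\hat x)=\log\frac{\|gx\|}{\|x\|},\qquad
 S_n(\hat x)=\phi_{A^n}(\hat x).
\]
Let $\nu$ be the stationary probability on $X$ given by
Theorem~\ref{main:gap} below. We call $A$ \emph{arithmetic} if there are
$a\in\R$, $b>0$ and a measurable real function $\psi$ such that
\[
 \phi_A(\hat x)+\psi(A\hat x)-\psi(\hat x)\in a+b\mathbb Z
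 \qquad(\Pp\times\nu)\text{-almost everywhere},
\]
and \emph{non-arithmetic} otherwise.

\begin{mainthm}\label{main:vector}
Assume~\eqref{eq:H}, fix $\hat x\in X$, and put $S_n=S_n(\hat x)$. The
following hold with the $\sigma$ of Theorem~\ref{main:norm}, where only the
constant $C_x$ depends on $\hat x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Central limit theorem:} $(S_n-n\lambda_1)/\sqrt n$ converges in law
to $\cN(0,\sigma^2)$.
\item \emph{Berry--Esseen bound:} if $\sigma>0$, then for $n\geq1$
\[
 d_{\rm K}\Bigl(\frac{S_n-n\lambda_1}{\sigma\sqrt n},\cN(0,1)\Bigr)
 \leq\frac{C_x}{\sqrt n}.
\]
\item \emph{Local limit theorem:} if $A$ is non-arithmetic, then $\sigma>0$ and,
for $f\in C_c(\R)$,
\[
 \lim_{n\to\infty}\,\sup_{a\in\R}\Bigl|\sigma\sqrt{2\pi n}\;
 \Ee f(S_n-n\lambda_1-a)-e^{-a^2/(2n\sigma^2)}\int_\R f\Bigr|=0.
\]
\item \emph{Renewal theorem:} if $A$ is non-arithmetic and $\lambda_1>0$, then
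for $f\in C_c(\R)$ the sum $\sum_{n\geq1}\Ee f(S_n-a)$ tends to
$\lambda_1^{-1}\int_\R f$ as $a\to+\infty$, and to $0$ as $a\to-\infty$.
\item \emph{Large deviations:} there are $\varepsilon_0,\gamma>0$ such that
\[
 \Pp(|S_n-n\lambda_1|>n\varepsilon)\leq C_xe^{-\gamma n\varepsilon^2}
 \qquad(n\geq1,\ 0<\varepsilon<\varepsilon_0).
\]
If $\sigma>0$, there is also a real-analytic function $c$ on
$(-\varepsilon_0,\varepsilon_0)$, with $c(0)=c'(0)=0$ and $c''(0)=\sigma^{-2}$,
such that
\[
 \lim_{n\to\infty}\frac1n\log\Pp\bigl(\pm(S_n-n\lambda_1)>n\varepsilon\bigr)
 =-c(\pm\varepsilon)\qquad(0<\varepsilon<\varepsilon_0).
\]
\end{enumerate}
\end{mainthm}

Both theorems come from the next one, which contains the main difficulty.
Give $P(\R^m)$ the metric $d(\hat x,\hat y)=\|x\wedge y\|/(\|x\|\|y\|)$. Let
$\delta(\hat x)$ be the distance from $\hat x$ to $P(E)$, with $\delta\equiv1$
if $E=\{0\}$. Following~\cite{BM26}, put
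\[
 \Delta_{\alpha,\beta}(\hat x,\hat y)
 =\frac{d(\hat x,\hat y)^\alpha}{\delta(\hat x)^\beta\delta(\hat y)^\beta},
 \qquad
 [\varphi]_{\alpha,\beta}=\sup_{\hat x\neq\hat y}
 \frac{|\varphi(\hat x)-\varphi(\hat y)|}{\Delta_{\alpha,\beta}(\hat x,\hat y)}.
\]
The functions $\varphi:X\to\C$ with $[\varphi]_{\alpha,\beta}<\infty$ are
continuous and form a Banach space $\Hol_{\alpha,\beta}(X)$ under
$\|\varphi\|_{\alpha,\beta}=|\varphi(\hat x_0)|+[\varphi]_{\alpha,\beta}$.
Different base points $\hat x_0\in X$ give equivalent norms. The Markov
operator is $P\varphi(\hat x)=\Ee\,\varphi(A\hat x)$.

\begin{mainthm}\label{main:gap}
Under~\eqref{eq:H}, $P$ has exactly one stationary probability $\nu$ on $X$.
There is $\varepsilon_0\in(0,1)$ such that, for all
$0<\alpha\leq\beta\leq\varepsilon_0$, some $C>0$ and $\rho\in(0,1)$ satisfy
\begin{align}
 \Ee\,\Delta_{\alpha,\beta}(A^n\hat x,A^n\hat y)
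 &\leq C\rho^n\Delta_{\alpha,\beta}(\hat x,\hat y),\label{eq:contraction}\\
 \Bigl\|P^n\varphi-\int\varphi\,d\nu\Bigr\|_{\alpha,\beta}
 &\leq C\rho^n\|\varphi\|_{\alpha,\beta}\label{eq:gap}
\end{align}
for all $n\geq0$, $\hat x,\hat y\in X$ and $\varphi\in\Hol_{\alpha,\beta}(X)$.
\end{mainthm}

This includes the range $\beta<\varepsilon_0$, $\alpha/\beta<\varepsilon_0$
obtained in~\cite{BM26}. The last theorem is a strong approximation.

\begin{mainthm}\label{main:asip}
Assume~\eqref{eq:H}. Let $U_n=\log\|A^n\|$, or let $U_n=S_n(\hat x)$ for a fixed
$\hat x\in X$. The process $(U_n)$ can be defined on a space carrying
i.i.d.\ variables $G_k$ of law $\cN(0,\sigma^2)$, with $\sigma$ as above, so that
\[
 U_n-n\lambda_1-(G_1+\dots+G_n)=O((\log n)^3)\qquad\text{almost surely}.
\]
For a compactly supported law in $\GL(m,\R)$ the error is $O((\log n)^2)$.
\end{mainthm}

We do not revisit the results of~\cite{BM26} on nonlinear maps or its algebraic
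criterion for $\sigma=0$.

\subsection*{Scheme of the proof}
In~\cite{BM26}, contraction is established separately on compact subsets of $X$
and near $P(E)$. The first estimate uses a noncompact uniform Kingman theorem
and proximality of the two-point motion. The second uses a Lyapunov function
built from a repeller. A corrector then combines them, and this step requires
$\alpha/\beta$ to be small.

We start instead from $\alpha=\beta$. If $Q$ is the orthogonal projection onto
$E^\perp$, then
\[
 D(\hat x,\hat y):=\Delta_{1,1}(\hat x,\hat y)
 =\frac{\|x\wedge y\|}{\|Qx\|\,\|Qy\|}.
\]
The norms $\|x\|$ and $\|y\|$, whose growth is not uniform near $E$, have
cancelled. The numerator grows at rate at most $\lambda_1+\lambda_2$. Each
factor of the denominator lives in $\R^m/E$ and grows at rate $\lambda_1$,
uniformly in the mean. Hence a small power of $D$ contracts on average, for all
pairs at once. Next, $1/\delta$ is $1$-Lipschitz with respect to $D$, so the
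moment bound on the weight is a \emph{consequence} of this contraction.
H\"older's inequality between the two estimates gives
Theorem~\ref{main:gap}.

These observations are our contribution; the other ideas are borrowed. The
weighted distance is from~\cite{BM26}. The passage from logarithms to small
powers is Le Page's~\cite{LP82}, and the construction of $\nu$ by backward
iteration follows~\cite{Let86,DF99}. The limit theorems are deduced by the
Nagaev--Guivarc'h method~\cite{LP82,HH01}, along the lines of~\cite{BM26}; we
write out the classical Fourier arguments~\cite{Bre68,Fel71} where that paper
quotes~\cite{HH01}. The treatment of $\|A^n\|$ through $A\otimes A$, and the
reduction of Theorem~\ref{main:asip} to the general invariance principle
of~\cite{CDM24}, are also taken from~\cite{BM26}.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} contains elementary inequalities and the one fact about
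Lyapunov exponents that we need, which goes back to Furstenberg and Kifer.
Theorem~\ref{main:gap} is proved in Section~\ref{s:gap}, and the other three
theorems in Section~\ref{s:limit}. Constants $C>0$ and $\rho,\theta\in(0,1)$
may change from line to line.

\section{Preliminaries}\label{s:prelim}

\subsection{The weighted distance}
Put $w=1/\delta$, so that $w(\hat x)=\|x\|/\|Qx\|\geq1$ and
$D(\hat x,\hat y)=d(\hat x,\hat y)w(\hat x)w(\hat y)$. We take the base point
$\hat x_0$ in $P(E^\perp)$. Then $w(\hat x_0)=1$ and, since $d\leq1$,
\begin{equation}\label{eq:base}
 D(\hat x,\hat x_0)\leq w(\hat x),\qquad
 |\varphi|\leq\|\varphi\|_{\alpha,\beta}\,w^\beta.
\end{equation}
As $\delta$ is $1$-Lipschitz for $d$, we have
$|w(\hat x)-w(\hat y)|\leq D(\hat x,\hat y)$. Therefore
\begin{equation}\label{eq:lip}
 |w(\hat x)^s-w(\hat y)^s|\leq D(\hat x,\hat y)^s\qquad(0<s\leq1).
\end{equation}

Let $g\in\GL(m,\R)$ satisfy $gE=E$. Then $Qg=QgQ$, whence
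$\|Qgx\|\leq\|g\|\|Qx\|$, and similarly for $g^{-1}$. Using
$\|\wedge^2g\|\leq\|g\|^2$, we obtain
\begin{equation}\label{eq:crude}
 w(g\hat x)\leq\ell(g)^2w(\hat x),\qquad
 \ell(g)^{-4}\leq\frac{D(g\hat x,g\hat y)}{D(\hat x,\hat y)}\leq\ell(g)^4
\end{equation}
for distinct $\hat x,\hat y\in X$. Note also that $\ell$ is submultiplicative,
so $\Ee\,\ell(A^n)^{\eta_0}<\infty$ for every $n$.

\subsection{Growth on the quotient}
We use the following classical result, which involves no assumption on
$\lambda_2$.

\begin{theorem}[{Furstenberg--Kifer~\cite[Lem.~3.6, Thm.~3.9]{FK83}; see
also~\cite{Hen84}}]\label{thm:FK}
For i.i.d.\ invertible matrices with $\Ee\log\ell(A)<\infty$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $W$ is an invariant subspace, $\lambda_1$ is the larger of the top
exponents of the actions on $W$ and on $\R^m/W$;
\item if $x$ is not in the equator, then $\frac1n\log\|A^nx\|\to\lambda_1$
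almost surely.
\end{enumerate}
\end{theorem}

The convergence in (b) also holds in $L^1$, because
$|S_n|\leq\sum_{k<n}\log\ell(A_k)$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:quotient}
Uniformly in $x\notin E$, we have
$\frac1n\Ee\log\bigl(\|QA^nx\|/\|Qx\|\bigr)\to\lambda_1$.
\end{lemma}

\begin{proof}
The matrix $\tilde A=QA|_{E^\perp}$ represents the action on $\R^m/E$, and
$QA^nx=\tilde A^nQx$. A nonzero invariant subspace of $\tilde A$ has the form
$QW$, with $W\supsetneq E$ invariant under $A$. By maximality of $E$, the top
exponent on $W$ is $\lambda_1$; by (a), so is the top exponent on $QW$. Thus
$\tilde A$ has top exponent $\lambda_1$ and trivial equator. By (b), the
functions $b_n(\hat v)=\Ee\log(\|\tilde A^nv\|/\|v\|)$ satisfy
$b_n/n\to\lambda_1$, pointwise and boundedly, on the compact space
$P(E^\perp)$.

Now $b_1$ is continuous and $b_n=\sum_{k<n}\tilde P^kb_1$, where $\tilde P$ is
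the Markov operator of $\tilde A$. Take any $n_j\to\infty$ and
$\hat v_j\in P(E^\perp)$, and let $\mu_j$ be the average of the laws of
$\tilde A^k\hat v_j$ for $0\leq k<n_j$. Along a subsequence, $\mu_j$ converges
to a stationary probability $\mu$, and then
\[
 \frac{b_{n_j}(\hat v_j)}{n_j}=\int b_1\,d\mu_j\longrightarrow\int b_1\,d\mu
 =\lim_{n\to\infty}\int\frac{b_n}n\,d\mu=\lambda_1.\qedhere
\]
\end{proof}

\section{Contraction and spectral gap}\label{s:gap}

\subsection{Equal exponents}

\begin{proposition}\label{prop:D}
There are $s\in(0,1]$ with $s\leq\eta_0/8$, $C>0$ and $\rho\in(0,1)$ such that
\[
 \Ee\,D(A^n\hat x,A^n\hat y)^s\leq C\rho^nD(\hat x,\hat y)^s
 \qquad(\hat x,\hat y\in X,\ n\geq0).
\]
\end{proposition}

\begin{proof}
For $\hat x\neq\hat y$, the formula $D=\|x\wedge y\|/(\|Qx\|\|Qy\|)$ gives
\[
 R_n:=\frac{D(A^n\hat x,A^n\hat y)}{D(\hat x,\hat y)}
 \leq\|\wedge^2A^n\|\,\frac{\|Qx\|}{\|QA^nx\|}\,\frac{\|Qy\|}{\|QA^ny\|}.
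\]
By Lemma~\ref{lem:quotient}, uniformly in the pair,
\[
 \Ee\log R_n\leq n(\lambda_1+\lambda_2)-2n\lambda_1+o(n)
 =-n(\lambda_1-\lambda_2)+o(n).
\]
Fix $N$ such that $\Ee\log R_N\leq-1$ for all pairs. By~\eqref{eq:crude},
$|\log R_N|\leq L:=4\log\ell(A^N)$, and $L$ has an exponential moment. Since
$e^u\leq1+u+u^2e^{|u|}$, for all small $s>0$ and all pairs we get
\[
 \Ee R_N^s\leq1-s+s^2\,\Ee\bigl[L^2e^{sL}\bigr]\leq1-s/2.
\]
The numbers $a_n=\sup_{\hat x\neq\hat y}\Ee R_n^s$ are finite
by~\eqref{eq:crude} and submultiplicative by independence. As $a_N<1$, they
decay exponentially.
\end{proof}

\subsection{The stationary measure and the weight}

\begin{proposition}\label{prop:w}
There is a stationary probability $\nu$ on $X$ with $\int w^s\,d\nu<\infty$.
Moreover,
\begin{equation}\label{eq:drift}
 \Ee\,w(A^n\hat x)^s\leq Cw(\hat x)^s\qquad(\hat x\in X,\ n\geq0).
\end{equation}
\end{proposition}

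\begin{proof}
Let $Z_n=A_0\cdots A_{n-1}\hat x_0$. The product $A_0\cdots A_{n-1}$ has the law
of $A^n$ and is independent of $A_n$. So Proposition~\ref{prop:D},
\eqref{eq:base} and~\eqref{eq:crude} give
\[
 \Ee\,D(Z_{n+1},Z_n)^s\leq C\rho^n\,\Ee\,D(A\hat x_0,\hat x_0)^s
 \leq C\rho^n\,\Ee\,\ell(A)^{2s}.
\]
Thus $T=\sum_{n\geq0}D(Z_{n+1},Z_n)^s$ is integrable. Since $d\leq D^s$, the
sequence $Z_n$ converges almost surely to some $Z\in P(\R^m)$.
By~\eqref{eq:lip}, $w(Z_n)^s\leq1+T$ for all $n$. Hence $Z\in X$ and
$\Ee\,w(Z)^s<\infty$. The law $\nu$ of $Z$ is stationary, because $Z=A_0Z'$,
where $Z'=\lim A_1\cdots A_n\hat x_0$ has law $\nu$ and is independent of $A_0$.

Finally, \eqref{eq:lip} and Proposition~\ref{prop:D} yield, for every
$\hat y\in X$,
\[
 \Ee\,w(A^n\hat x)^s\leq\Ee\,w(A^n\hat y)^s+Cw(\hat x)^sw(\hat y)^s.
\]
Integrating in $\hat y$ against $\nu$ gives~\eqref{eq:drift}.
\end{proof}

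\subsection{Spectral gap: proof of Theorem~\ref{main:gap}}
Put $\varepsilon_0=s/2$ and let $0<\alpha\leq\beta\leq\varepsilon_0$. With
$p=\alpha/s$ and $q=(\beta-\alpha)/s$,
\[
 \Delta_{\alpha,\beta}(\hat x,\hat y)
 =\bigl(D(\hat x,\hat y)^s\bigr)^p\bigl(w(\hat x)^s\bigr)^q
  \bigl(w(\hat y)^s\bigr)^q,\qquad p+2q\leq1.
\]
H\"older's inequality and Propositions~\ref{prop:D} and~\ref{prop:w} therefore
give~\eqref{eq:contraction}, with rate $\rho^p$.

Let $\varphi\in\Hol_{\alpha,\beta}(X)$. By~\eqref{eq:base} and
Proposition~\ref{prop:w}, $P^n\varphi$ and $\int\varphi\,d\nu$ are well defined,
and~\eqref{eq:contraction} gives
$[P^n\varphi]_{\alpha,\beta}\leq C\rho^n[\varphi]_{\alpha,\beta}$. By
stationarity,
\[
 \Bigl|P^n\varphi(\hat x_0)-\int\varphi\,d\nu\Bigr|
 \leq\int|P^n\varphi(\hat x_0)-P^n\varphi|\,d\nu
 \leq C\rho^n[\varphi]_{\alpha,\beta}\int w^\beta\,d\nu.
\]
This proves~\eqref{eq:gap}. In particular $P^n\varphi\to\int\varphi\,d\nu$
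pointwise and boundedly on $X$ whenever $\varphi$ is Lipschitz for $d$.
Integrating against any stationary probability on $X$ shows that it
equals $\nu$.\qed

\section{Limit theorems}\label{s:limit}

Fix $\alpha>0$ with $\alpha\leq\min\{s/2,\eta_0/12\}$. Let
$\cB=\Hol_{\alpha,\alpha}(X)$, with norm $\|\cdot\|$ and seminorm $[\,\cdot\,]$.
Thus $\cB$ consists of the functions that are $\alpha$-H\"older for $D$. We
abbreviate $\int\varphi\,d\nu$ to $\nu(\varphi)$.

\subsection{The Fourier--Laplace operators}
Define $P_z\varphi(\hat x)=\Ee[e^{z\phi_A(\hat x)}\varphi(A\hat x)]$, so that
\[
 P_z^n\varphi(\hat x)=\Ee\bigl[e^{zS_n(\hat x)}\varphi(A^n\hat x)\bigr].
\]
For a function $h$ on $X$, let $[h]_\alpha$ be its $\alpha$-H\"older constant
for $d$, and let $\|h\|_\alpha=\sup|h|+[h]_\alpha$. We have
\begin{equation}\label{eq:phi}
 |\phi_g|\leq\log\ell(g),\qquad[\phi_g]_\alpha\leq2\alpha^{-1}\ell(g)^{2\alpha}.
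\end{equation}
For the second bound, choose unit representatives with
$\|x-y\|\leq2d(\hat x,\hat y)$. Then
$\|gx\|/\|gy\|\leq1+2\ell(g)^2d(\hat x,\hat y)$, and
$\log(1+u)\leq u^\alpha/\alpha$ for $u\geq0$.

\begin{lemma}\label{lem:analytic}
On the strip $|\Ree z|<\eta_0/2$, the map $z\mapsto P_z$ is holomorphic with
values in the bounded operators on $\cB$.
\end{lemma}

\begin{proof}
From~\eqref{eq:base} and $d(\hat x,\hat y)w(\hat y)\leq D(\hat x,\hat y)$ we get
$\|h\varphi\|\leq\|h\|_\alpha\|\varphi\|$. From~\eqref{eq:base}
and~\eqref{eq:crude} we get
$\|\varphi\circ g\|\leq2\ell(g)^{4\alpha}\|\varphi\|$. Fix $t\in\R$, and put
$r=\eta_0/2$ and $L=\log\ell(A)$. On $[-L,L]$ the function $u^ke^{itu}$ is
bounded by $L^k$ and its derivative by $kL^{k-1}+|t|L^k$.
Hence~\eqref{eq:phi} gives
\[
 \sum_{k\geq0}\frac{r^k}{k!}\|\phi_A^ke^{it\phi_A}\|_\alpha
 \leq e^{rL}\bigl(1+(r+|t|)[\phi_A]_\alpha\bigr)\leq C_t\,\ell(A)^{r+2\alpha}.
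\]
Since $r+6\alpha\leq\eta_0$, the expansion
$P_{it+z}\varphi=\sum_k\frac{z^k}{k!}\Ee[\phi_A^ke^{it\phi_A}\,\varphi\circ A]$
converges in operator norm for $|z|\leq r$.
\end{proof}

\begin{proposition}\label{prop:expansion}
There are $r>0$, $\theta\in(0,1)$ and a function $\Lambda$, holomorphic near the
disc $|z|\leq r$ and real for real $z$, with the following properties. For each
$\hat x\in X$ and $|z|\leq r$,
\begin{equation}\label{eq:expansion}
 \Ee\,e^{zS_n(\hat x)}=e^{n\Lambda(z)}H_n(z),\qquad
 |H_n(z)-1|\leq C_x|z|,\qquad|H_n(z)-H(z)|\leq C_x\theta^n,
\end{equation}
where $H_n,H$ depend on $\hat x$, and $H(t)>0$ for $t\in[-r,r]$. Moreover
$\Lambda(0)=0$, $\Lambda'(0)=\lambda_1$, $\sigma^2:=\Lambda''(0)\geq0$, and
\begin{equation}\label{eq:variance}
 \Ee(S_n(\hat x)-n\lambda_1)^2=n\sigma^2+O(1).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:gap}, $1$ is a simple eigenvalue of $P_0=P$, and the rest of the
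spectrum lies in a disc of radius less than $1$. Under a holomorphic
perturbation this splitting of the spectrum persists, with holomorphic
eigenvalue and eigenprojection~\cite[Ch.~VII, \S1.3]{Kat76}. Write
$e^{\Lambda(z)}$ for the eigenvalue, with $\Lambda(0)=0$, and $h_z$ for the
projection of $\1$, so that $h_0=\1$. For small $r$ and $|z|\leq r$ we then have
\[
 P_zh_z=e^{\Lambda(z)}h_z,\qquad\nu(h_z)\neq0,\qquad
 \|e^{-n\Lambda(z)}P_z^n\1-h_z\|\leq C\theta^n.
\]
Set $H_n(z)=e^{-n\Lambda(z)}P_z^n\1(\hat x)$ and $H(z)=h_z(\hat x)$. The $H_n$
are holomorphic, uniformly bounded and equal to $1$ at $0$, so the Schwarz lemma
completes~\eqref{eq:expansion}.

For real $t$, the number $e^{\Lambda(t)}=\lim\nu(P_t^{n+1}\1)/\nu(P_t^n\1)$ is
positive. So $\Lambda(t)$ is real and $h_t\geq0$. If $h_t(\hat x)=0$, then
$P_t^nh_t(\hat x)=0$, so $h_t(A^n\hat x)=0$ almost surely for each $n$. This
would force $\nu(h_t)=\lim P^nh_t(\hat x)=0$. Hence $H(t)>0$.

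Finally, $H_n'(0)$ and $H_n''(0)$ are bounded, by Cauchy's estimates.
Differentiating~\eqref{eq:expansion} at $0$ shows that $S_n(\hat x)$ has mean
$n\Lambda'(0)+O(1)$ and variance $n\Lambda''(0)+O(1)$. Theorem~\ref{thm:FK}(b)
gives $\Lambda'(0)=\lambda_1$, and~\eqref{eq:variance} follows.
\end{proof}

\subsection{Spectral radius and arithmeticity}

\begin{proposition}\label{prop:nonarith}
If $A$ is non-arithmetic, then $\|P_{it}^n\|\to0$ exponentially fast, uniformly
for $t$ in compact subsets of $\R\setminus\{0\}$. Moreover $\sigma>0$.
\end{proposition}

\begin{proof}
Fix $t\neq0$ and put $|\varphi|_*=\sup|\varphi|w^{-2\alpha}\leq\|\varphi\|$.
By~\eqref{eq:drift} and Jensen's inequality,
$|P_{it}^n\varphi|_*\leq C|\varphi|_*$. Given two points of $X$, label them so
that $w(\hat y)\leq w(\hat x)$; then
$d(\hat x,\hat y)w(\hat y)^2\leq D(\hat x,\hat y)$. By~\eqref{eq:contraction},
\eqref{eq:crude} and~\eqref{eq:phi},
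\begin{align*}
 |P_{it}^n\varphi(\hat x)-P_{it}^n\varphi(\hat y)|
 &\leq\Ee|\varphi(A^n\hat x)-\varphi(A^n\hat y)|
  +|t|\,\Ee\bigl[|S_n(\hat x)-S_n(\hat y)|\,|\varphi(A^n\hat y)|\bigr]\\
 &\leq\Bigl(C\rho^n[\varphi]
  +2\alpha^{-1}|t|\,|\varphi|_*\,\Ee\,\ell(A^n)^{6\alpha}\Bigr)
  D(\hat x,\hat y)^\alpha.
\end{align*}
Hence there are $N$ and $C'$ such that
\begin{equation}\label{eq:LY}
 \|P_{it}^N\varphi\|\leq\tfrac12\|\varphi\|+C'|\varphi|_*.
\end{equation}

Suppose that $P_{it}$ has spectral radius at least $1$, and let $\zeta$ be a
spectral value of largest modulus. Being on the boundary of the spectrum,
$\zeta$ is an approximate eigenvalue: there are $\varphi_j$ with
$\|\varphi_j\|=1$ and $\|P_{it}\varphi_j-\zeta\varphi_j\|\to0$.
By~\eqref{eq:LY}, $\liminf|\varphi_j|_*>0$. By Arzel\`a--Ascoli, a subsequence
converges to some $h\in\cB$, uniformly on each compact set $\{w\leq M\}$. Since
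$|\varphi_j|\leq w^\alpha$, it also converges for $|\cdot|_*$. Thus $h\neq0$
and $P_{it}h=\zeta h$.

Now $|h|\leq P^n|h|\to\nu(|h|)$ pointwise. After rescaling, $|h|\leq1$
everywhere and $|h|=1$ $\nu$-almost everywhere. If $|h(\hat x)|=1$, the random
variable $e^{it\phi_A(\hat x)}h(A\hat x)$ has modulus at most $1$, and its mean
$\zeta h(\hat x)$ has modulus at least $1$. So it equals its mean almost
surely, and $|\zeta|=1$. Writing $h=e^{it\psi}$ and $\zeta=e^{ita}$ shows that
$A$ is arithmetic, with $b=2\pi/|t|$, a contradiction.

Thus for each $t\neq0$ some power of $P_{it}$ has norm less than $1$. This is an
open condition in $t$, and compactness gives the first assertion. If
$\sigma=0$, then~\eqref{eq:variance} gives
$|\Ee\,e^{itS_n(\hat x)}|\geq\Ee\cos(t(S_n(\hat x)-n\lambda_1))\geq1-Ct^2$ for
all $n$. For small $t\neq0$ this contradicts the first assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main:vector}}
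We work with the $\sigma$ of Proposition~\ref{prop:expansion};
Section~\ref{ss:norm} shows that it also serves in Theorem~\ref{main:norm}. Put
\[
 \Psi(z)=\Lambda(z)-\lambda_1z=\tfrac12\sigma^2z^2+O(z^3),\qquad
 \chi_n(t)=\Ee\,e^{it(S_n-n\lambda_1)}.
\]
Below we decrease $r$ several times, in a way that does not depend on $\hat x$.

\smallskip
\emph{(i) Central limit theorem.} By~\eqref{eq:expansion},
$\chi_n(t/\sqrt n)\to e^{-\sigma^2t^2/2}$ for every $t$.

\smallskip
\emph{(ii) Berry--Esseen bound.} As $\sigma>0$, we may assume that
$\Ree\Psi(it)\leq-\sigma^2t^2/4$ for $|t|\leq r$. Then~\eqref{eq:expansion} and
$|e^u-e^v|\leq|u-v|e^{\max\{\Ree u,\Ree v\}}$ give
\begin{equation}\label{eq:char}
 |\chi_n(t)-e^{-n\sigma^2t^2/2}|\leq C_x|t|(1+nt^2)e^{-n\sigma^2t^2/4}
 \qquad(|t|\leq r).
\end{equation}
Esseen's smoothing inequality~\cite[Ch.~XVI.3]{Fel71} bounds the Kolmogorov
distance by
\[
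 \frac1\pi\int_{-r}^r|\chi_n(t)-e^{-n\sigma^2t^2/2}|\frac{dt}{|t|}
 +\frac{24}{\pi r\sigma\sqrt{2\pi n}},
\]
which is $O(n^{-1/2})$ by~\eqref{eq:char}.

\smallskip
\emph{(iii) Local limit theorem.} Let $\cH$ be the algebra of real Schwartz
functions $f$ whose Fourier transform $\cF f(t)=\int e^{-ity}f(y)\,dy$ has
compact support. It is dense in $C_0(\R)$. Every real $f\in C_c(\R)$ satisfies
\begin{equation}\label{eq:sandwich}
 f_-\leq f\leq f_+\quad\text{with $f_\pm\in\cH$ and
 $\textstyle\int(f_+-f_-)$ arbitrarily small}.
\end{equation}
Indeed, by dilating and squaring an element of $\cH$, find $q\in\cH$ that is
nonnegative, and positive on the support of $f$. Choose $p\in\cH$ uniformly
within $\varepsilon$ of $f/q\in C_c(\R)$, and put $f_\pm=(p\pm\varepsilon)q$.

It therefore suffices to prove (iii) for $f\in\cH$. By Fourier inversion, the
supremum in (iii) is at most
\[
 \sigma\sqrt{\frac n{2\pi}}\int_\R
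 \bigl|\cF f(t)\chi_n(t)-\cF f(0)e^{-n\sigma^2t^2/2}\bigr|\,dt.
\]
The integral over $|t|\leq r$ is $O(1/n)$, by~\eqref{eq:char} and
$\cF f(t)-\cF f(0)=O(|t|)$. The rest is exponentially small by
Proposition~\ref{prop:nonarith}, which also gives $\sigma>0$.

\smallskip
\emph{(iv) Renewal theorem.} We compare $S_n$ with a sum $T_n$ of $n$ independent
exponential variables of mean $\lambda_1$. The laws of the $T_n$, $n\geq1$, add
up to $\lambda_1^{-1}$ times Lebesgue measure on $(0,\infty)$. Put
$\kappa_0(t)=(1-i\lambda_1t)^{-1}$ and, for $u\in[1/2,1)$,
\[
 F_u(t)=\sum_{n\geq1}u^n\bigl(\Ee\,e^{itS_n}-\kappa_0(t)^n\bigr).
\]
For $|t|\leq r$ let $\kappa(t)=e^{\Lambda(it)}$. Then $|\kappa|\leq1$ and,
by~\eqref{eq:expansion},
\[
 F_u=\frac{u(\kappa-\kappa_0)}{(1-u\kappa)(1-u\kappa_0)}
 +\frac{u\kappa\,(H(it)-1)}{1-u\kappa}
 +\sum_{n\geq1}(u\kappa)^n\bigl(H_n(it)-H(it)\bigr).
\]
Both $\kappa$ and $\kappa_0$ equal $1+i\lambda_1t+O(t^2)$. Taking imaginary
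parts shows that $|1-u\kappa|$ and $|1-u\kappa_0|$ are at least
$\lambda_1|t|/4$, if $r$ is small. Hence all three terms are bounded uniformly
in $u$ and $|t|\leq r$. Together with Proposition~\ref{prop:nonarith}, this
shows that the $F_u$ are uniformly bounded on compact subsets of $\R$, and
converge on $\R\setminus\{0\}$ to a function $F$ as $u\uparrow1$. For $f\in\cH$,
Fourier inversion and dominated convergence give
\[
 \lim_{u\uparrow1}\sum_{n\geq1}u^n\,\Ee f(S_n-a)
 =\frac1{\lambda_1}\int_{-a}^\infty f
 +\frac1{2\pi}\int_\R\cF f(t)F(t)e^{-ita}\,dt.
\]
The last term tends to $0$ as $|a|\to\infty$, by the Riemann--Lebesgue lemma.
For nonnegative $f\in C_c(\R)$, the limit on the left is the sum in (iv), by
monotone convergence. Now~\eqref{eq:sandwich} proves (iv) for such $f$, and
linearity does the rest.

\smallskip
\emph{(v) Large deviations.} Let $Y_n=S_n-n\lambda_1$, and choose $K>0$ with
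$\Psi(t)\leq Kt^2$ on $[-r,r]$. There $\Ee\,e^{tY_n}\leq C_xe^{Knt^2}$,
by~\eqref{eq:expansion}. Markov's inequality with $t=\pm\varepsilon/(2K)$ gives
the upper bound, with $\gamma=1/(4K)$, for $\varepsilon<2Kr$.

If $\sigma>0$, we may assume $\Psi''>0$ on $[-r,r]$. Since $H>0$ on this
interval, $\frac1n\log\Ee\,e^{tY_n}\to\Psi(t)$ on it. The local form of the
G\"artner--Ellis theorem~\cite{PS75} states that such convergence, to a
differentiable and strictly convex function $\Psi$, implies
\[
 \frac1n\log\Pp\bigl(Y_n>n\Psi'(t)\bigr)\longrightarrow
 -\bigl(t\Psi'(t)-\Psi(t)\bigr)\qquad(0<t<r).
\]
Apply it to $Y_n$ and $-Y_n$, and define $c$ near $0$ by
$c(\Psi'(t))=t\Psi'(t)-\Psi(t)$. Then $c(0)=0$ and $c'=(\Psi')^{-1}$, so $c$ has
the stated properties.\qed

\subsection{Comparison with the operator norm: proof of
Theorem~\ref{main:norm}}\label{ss:norm}
By independence, \eqref{eq:phi} and~\eqref{eq:contraction},
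\begin{equation}\label{eq:coupling}
 \Ee\,|\phi_{A_k}(A^k\hat x)-\phi_{A_k}(A^k\hat y)|
 \leq C\rho^kw(\hat x)^\alpha w(\hat y)^\alpha\qquad(\hat x,\hat y\in X).
\end{equation}
Summing over $k$ shows that $S_n(\hat x)-S_n(\hat y)$ is almost surely bounded in
$n$. Choose a basis $y_1,\dots,y_m$ of $\R^m$ outside $E$. Since
$\log\|A^n\|-\max_jS_n(\hat y_j)$ is bounded, we obtain
\begin{equation}\label{eq:compare}
 \sup_n\bigl|\log\|A^n\|-S_n(\hat x)\bigr|<\infty
 \quad\text{almost surely, for each }\hat x\in X.
\end{equation}
So (i) follows from Theorem~\ref{main:vector}(i), with the same $\sigma$.

For (ii) and (iii) we need a deterministic comparison, and we use the tensor
square as in~\cite{BM26}. Let $B=A\otimes A$ act on $m\times m$ matrices, with
the Hilbert--Schmidt norm, by $M\mapsto AMA^{\mathsf T}$. If
$\tau_1\geq\dots\geq\tau_m$ are the singular values of $A^n$, those of $B^n$ are
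the products $\tau_i\tau_j$. Hence $\ell(B)=\ell(A)^2$,
$\lambda_1(B)=2\lambda_1$ and $\lambda_2(B)=\lambda_1+\lambda_2$, and $B$
satisfies~\eqref{eq:H}. For the unit vector $v=I/\sqrt m$ we have
$\|B^nv\|^2=\frac1m\sum_i\tau_i^4$, whence
\begin{equation}\label{eq:tensor}
 \bigl|\tfrac12\log\|B^nv\|-\log\|A^n\|\bigr|\leq M_0:=\tfrac14\log m.
\end{equation}
In particular $v$ grows at rate $\lambda_1(B)$, so it is not in the equator of
$B$. Theorem~\ref{main:vector} thus applies to $B$ and $v$. By~\eqref{eq:tensor}
and (i), its variance is $4\sigma^2$.

The normal distribution function is Lipschitz, so a perturbation of size at most
$M_0$ changes the Berry--Esseen bound by $O(n^{-1/2})$. This proves (ii). If
$n\varepsilon\geq2M_0$, the event in (iii) implies
$|\log\|B^nv\|-2n\lambda_1|>n\varepsilon$, and Theorem~\ref{main:vector}(v)
applies. Otherwise $n\varepsilon^2\leq2M_0\varepsilon_0$, and (iii) holds after
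enlarging $C$.\qed

\subsection{Almost sure invariance principle: proof of Theorem~\ref{main:asip}}
We use the following general result. It is the case $\gamma_1=1$,
$\gamma_2\in\{1,\infty\}$ of~\cite[Thm.~1]{CDM24}, after multiplying $h$ by a
constant.

\begin{theorem}[Cuny--Dedecker--Merlev\`ede]\label{thm:CDM}
Let $(\xi_n)_{n\geq1}$ be i.i.d., and let $W_n=F(\xi_n,W_{n-1})$ be a Markov
chain started from a stationary law, independently of $(\xi_n)$. Suppose that
$V_n=h(\xi_n,W_{n-1})$ is real and centered; $F$ and $h$ are measurable. Define
$V_n^*$ in the same way from the same $(\xi_n)$ and an independent copy of
$W_0$. Assume that $\Ee|V_n-V_n^*|\leq C\rho^n$ with $\rho<1$, and that $|V_1|$
has an exponential moment. Then $(V_n)$ can be realized together with
i.i.d.\ variables $G_k\sim\cN(0,\sigma_*^2)$, for some $\sigma_*\geq0$, so that
$\sum_{k\leq n}(V_k-G_k)=O((\log n)^3)$ almost surely. If $V_1$ is bounded, the
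error is $O((\log n)^2)$.
\end{theorem}

Take $\xi_n=A_{n-1}$, $W_n=A^nW_0$ with $W_0$ of law $\nu$, and
$h(g,\hat y)=\phi_g(\hat y)-\lambda_1$. By stationarity and
Theorem~\ref{thm:FK}(b), $\Ee\,\phi_A(W_0)=\frac1n\Ee S_n(W_0)\to\lambda_1$, so
$V_n$ is centered. Integrating~\eqref{eq:coupling} against $\nu\times\nu$ gives
the coupling condition. By~\eqref{eq:phi}, $|V_1|$ has an exponential moment,
and it is bounded if the law of $A$ has compact support. Thus the required
approximation holds for $S_n(W_0)$, with variance $\sigma_*^2$.

By~\eqref{eq:compare} and Fubini's theorem, $U_n-S_n(W_0)$ is almost surely
bounded. Glue the joint law of $(U_n)$ and $(V_n)$ to that of $(V_n)$ and
$(G_n)$ along their common marginal, by disintegration. On the resulting space
$(U_n)$ satisfies the same approximation. It implies a central limit theorem
with variance $\sigma_*^2$, so $\sigma_*=\sigma$.\qed

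\begin{thebibliography}{CDM24}

\bibitem[AG20]{AG20}
R.~Aoun and Y.~Guivarc'h, \emph{Random matrix products when the top Lyapunov
exponent is simple}, J. Eur. Math. Soc. \textbf{22} (2020), 2135--2182.

\bibitem[BM24]{BM24}
P.~G. Barrientos and D.~Malicet, \emph{Mostly contracting random maps},
arXiv:2412.03729.

\bibitem[BM26]{BM26}
P.~G. Barrientos and D.~Malicet, \emph{Limit theorems for random matrix products
with a simple top Lyapunov exponent}, arXiv:2610.12678.

\bibitem[BL85]{BL85}
P.~Bougerol and J.~Lacroix, \emph{Products of Random Matrices with Applications
to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem[Bre68]{Bre68}
L.~Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem[CDM24]{CDM24}
C.~Cuny, J.~Dedecker and F.~Merlev\`ede, \emph{Strong approximations for a class
of dependent random variables with semi-exponential tails}, J. Theoret. Probab.
\textbf{37} (2024), 2234--2252.

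\bibitem[DF99]{DF99}
P.~Diaconis and D.~Freedman, \emph{Iterated random functions}, SIAM Rev.
\textbf{41} (1999), 45--76.

\bibitem[Fel71]{Fel71}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
vol.~II, 2nd ed., Wiley, 1971.

\bibitem[FK83]{FK83}
H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on
projective spaces}, Israel J. Math. \textbf{46} (1983), 12--32.

\bibitem[Hen84]{Hen84}
H.~Hennion, \emph{Loi des grands nombres et perturbations pour des produits
r\'eductibles de matrices al\'eatoires ind\'ependantes}, Z. Wahrsch. Verw.
Gebiete \textbf{67} (1984), 265--278.

\bibitem[HH01]{HH01}
H.~Hennion and L.~Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic
Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math.
1766, Springer, 2001.

\bibitem[Kat76]{Kat76}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer,
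1976.

\bibitem[LP82]{LP82}
\'E.~Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices
al\'eatoires}, Probability Measures on Groups, Lecture Notes in Math. 928,
Springer, 1982, 258--303.

\bibitem[Let86]{Let86}
G.~Letac, \emph{A contraction principle for certain Markov chains and its
applications}, Contemp. Math. \textbf{50} (1986), 263--273.

\bibitem[PS75]{PS75}
D.~Plachky and J.~Steinebach, \emph{A theorem about probabilities of large
deviations with an application to queuing theory}, Period. Math. Hungar.
\textbf{6} (1975), 343--345.

\end{thebibliography}

\end{document}
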